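\documentclass[12pt,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\La}{\Lambda}
\newcommand{\la}{\lambda}
\newcommand{\pa}{\partial}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{A short proof of the equivalence of Catlin multitype models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Kol\'a\v r's theorem that
changes of multitype coordinates on a smooth real hypersurface in
$\mathbb C^{n+1}$ are superhomogeneous, and that all models at a point
of finite Catlin multitype are polynomially equivalent.
Pseudoconvexity is not assumed. Two systems of multitype coordinates
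are made to agree, one variable at a time, by inserting the same
function into both. No normal form of the model is needed.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns the polynomial models of a smooth real hypersurface
$M\subseteq\mathbb C^{n+1}$ at a point of finite Catlin multitype, and
their dependence on the coordinates used to define them.

In $\mathbb C^2$ the matter is simple. Near a point of finite type in
the sense of Kohn \cite{K}, the hypersurface is approximated by a model
$\im w=P(z,\bar z)$, where $P$ is homogeneous and has no harmonic
terms. A change of coordinates preserving this description acts on $P$
only through its linear part.

In higher dimensions, Catlin's multitype \cite{C} assigns possibly
different weights to the variables, and $P$ is weighted homogeneous.
One can now add to a variable a nonlinear function of smaller weight.
This produces terms of weighted degree lower than that of $P$, and the
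difficulty is to show that they cannot all cancel.

Equivalence of models was proved by Nikolov \cite{Nik} for pseudoconvex
h-extendible points, and by Kol\'a\v r for hypersurfaces in
$\mathbb C^3$ \cite{Ko1} and then in general \cite{Ko2}. The models are
the starting point of the Chern--Moser theory developed in \cite{KMZ}.
The proof in \cite{Ko2} chooses regular coordinates and normalizes $P$
with respect to a leading term in each variable. It then runs an
induction over a sequence of weights. At each stage, three successive
extremal choices select a term of the transformation, whose effect is
traced through the defining equation.

We compare instead the two weighted orders of vanishing determined by
two systems of multitype coordinates. Suppose that the systems share
the variables preceding the $k$-th. Minimality of the multitype weight
provides a derivative of the defining function whose holomorphic part
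can serve as the $k$-th variable of the first system. By the chain
rule, it can serve as the $k$-th variable of the second as well.
Neither replacement changes the weighted order, and in the end the two
systems coincide.

The idea comes from maximal contact in resolution of singularities.
Abramovich, Temkin and W\l odarczyk \cite[\S5.3]{ATW} use it, together
with coefficient ideals, to prove uniqueness of the optimal weighted
center of an ideal; see also McQuillan \cite{McQ}. Closest to our
argument is the construction of that center by Brais \cite{Br}, who
obtains each new parameter by differentiating an extremal monomial down
to a linear term, as we do. A similar device produces the functions in
Catlin's boundary systems \cite{C}, recently revisited by Shi \cite{Sh}.

These uniqueness theorems do not give the CR statement when applied to
the defining function as a series in $z,\bar z$, since the multitype
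allows only holomorphic changes of variables. For instance,
$\im w=(\re z_1+|z_2|^2)^2$ has multitype $(2,4)$ (see
\cite[\S1.2]{Sh}), although the right side is the square of a real
coordinate. Our contribution is to make the idea work for real
hypersurfaces, by taking holomorphic parts, and to reduce it to a
single exchange step. No result of the works just cited is used in the
proofs.

Section 2 recalls the definitions and introduces weighted orders.
Section 3 normalizes the transversal variable and draws the one
consequence of minimality that we need. The two theorems are proved in
Section 4. Section 5 extends the first of them to the weights that
occur in computing the multitype.

\section{Multitype and weighted orders}

Let $M\subseteq\mathbb C^{n+1}$ be a smooth real hypersurface and
$p\in M$ a point of finite Bloom--Graham type. Functions are smooth
complex valued germs at $p$, and coordinates are holomorphic and
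centered at $p$. We write a coordinate system as $Z=(z,w)$, where
$z=(z_1,\dots,z_n)$ and $w=u+iv$, and we also put $z_0=w$. The three
definitions of this section follow \cite{Ko2}.

\begin{definition}
A weight is an $n$-tuple $\La=(\la_1,\dots,\la_n)$ of rational numbers
with $\frac12\ge\la_1\ge\dots\ge\la_n\ge0$, such that whenever
$\la_k\ne0$ there is a relation
\begin{equation}\label{int}
a_1\la_1+\dots+a_k\la_k=1
\end{equation}
with integers $a_j\ge0$ and $a_k>0$.
\end{definition}

We give $z_j$ and $\bar z_j$ the degree $\la_j$, where $\la_0=1$. The
\emph{weighted order} $\nu_{Z,\La}(f)$ is the least $\La$-degree of a
monomial in the Taylor series of $f$ in $Z,\bar Z$, and is $\infty$ if
this series vanishes. The symbol $o_\La(a)$ stands for a function of
order greater than $a$. A monomial is \emph{mixed} if it contains both
a holomorphic and an antiholomorphic variable.

\begin{definition}
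Coordinates are $\La$-adapted if they represent $M$ as a graph
$v=\Psi(z,\bar z,u)$ with
\begin{equation}\label{ad}
\Psi=P(z,\bar z)+o_\La(1),
\end{equation}
where $P$ is a nonzero real polynomial whose monomials are mixed and of
$\La$-degree one. A weight $\La$ is distinguished if such coordinates
exist. The multitype weight $\La_M=(\mu_1,\dots,\mu_n)$ is the
lexicographic infimum of the distinguished weights, and the multitype
is $(1/\mu_1,\dots,1/\mu_n)$.
\end{definition}

We assume that the multitype is finite, that is, $\mu_n>0$. By
\eqref{int}, an entry of a weight has only finitely many possible
values above any positive bound, so the infimum is attained. The
$\La_M$-adapted coordinates are called \emph{multitype coordinates},
and the corresponding hypersurfaces $\{v=P(z,\bar z)\}$ are the
\emph{models} of $M$ at $p$. We put $\mu_0=1$, and abbreviate
$\nu_{Z,\La_M}$ to $\nu_Z$ and $o_{\La_M}$ to $o$.

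\begin{definition}
A change of coordinates from $Z$ to $Z^*$ is superhomogeneous if
$\nu_Z(z_j^*)\ge\mu_j$ for $0\le j\le n$. It is homogeneous if each
$z_j^*$ is a $\La_M$-homogeneous polynomial in $Z$ of degree $\mu_j$.
\end{definition}

Fix a real defining function $\rho$ of $M$. If $\La$ has positive
entries, then \eqref{ad} is equivalent to
\begin{equation}\label{rho}
\rho=c\,(v-P)+o_\La(1)\qquad\text{for some real } c\ne0.
\end{equation}
Indeed, under either condition $M$ is a graph $v=\Psi$, and
$\rho=e\,(v-\Psi)$ with $e$ smooth and $c=e(p)\neq0$. Multiplying a
function of order one by $e/c$ or $c/e$ changes it only by $o_\La(1)$.

The next lemma is standard (compare \cite[Proposition 2.4]{Sh}).

\begin{lemma}\label{same}
If the change from $Z$ to $Z^*$ is superhomogeneous, then
$\nu_Z=\nu_{Z^*}$.
\end{lemma}

\begin{proof}
Substitution gives $\nu_Z\ge\nu_{Z^*}$. So for every $a$, the space of
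functions $\{\nu_{Z^*}\ge a\}$ is contained in $\{\nu_Z\ge a\}$. Both
spaces have the same finite codimension, namely the number of monomials
of $\La_M$-degree less than $a$. Hence they are equal.
\end{proof}

\section{A normalization of the transversal variable}

Fix an integer $N>1/\mu_n$. All weights used below have entries at
least $1/N$, so monomials of ordinary degree greater than $N$ have
weighted degree greater than one.

The \emph{holomorphic part} of a Taylor series is obtained by setting
$\bar Z=0$. For a function $f$, choose a holomorphic function $H(f)$
which agrees through ordinary degree $N$ with the holomorphic part of
the Taylor series of $f$. This requirement does not depend on the
coordinates. Therefore
\begin{equation}\label{H}
\nu_Z(H(f))\ge\min\{\nu_Z(f),1\}\qquad\text{for every system } Z.
\end{equation}
Define, once and for all,
$$
\omega=2iH(\rho),\qquad F=\im\omega-\rho.
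$$
Then $F$ is real, and in every coordinate system its monomials of
ordinary degree at most $N$ are mixed.

\begin{definition}
A coordinate system $Z$ is normalized if $z_0=\omega$ and $\nu_Z(F)=1$.
\end{definition}

\begin{lemma}\label{norm}
If $(z,w)$ are multitype coordinates, then $\omega=cw+o(1)$ with $c$
real and nonzero. The system $(z,\omega)$ is normalized and defines the
same weighted order as $(z,w)$.
\end{lemma}

\begin{proof}
Since the monomials of $P$ are mixed, \eqref{rho} gives
$\omega=cw+o(1)$ and $F=cP+o(1)$. Now apply Lemma \ref{same}.
\end{proof}

Minimality of $\La_M$ enters only through the following lemma, a form
of an observation made in the proof of \cite[Lemma 3.1]{Ko2}. For a
given $k$ with $1\le k\le n$, put
$$
\La(t)=(\mu_1,\dots,\mu_{k-1},t,\dots,t).
$$

\begin{lemma}\label{mon}
In normalized coordinates, $F$ contains a monomial $z^\alpha\bar z^\beta$
of $\La(\mu_k)$-degree one with $\alpha_q>0$ for some $q\ge k$.
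\end{lemma}

\begin{proof}
For $t\in[1/N,\mu_k]$, the condition $\nu_{Z,\La(t)}(F)\ge1$ amounts to
finitely many linear inequalities in $t$. It holds for $t=\mu_k$,
because $\La(\mu_k)\ge\La_M$ entrywise. Let $t$ be the least value for
which it holds. There are two cases.
\begin{itemize}
\item[(a)] $t>1/N$. Then an inequality involving $t$ is an equality.
So $F$ contains a monomial of $\La(t)$-degree one involving $z_q$ or
$\bar z_q$ for some $q\ge k$. Its exponents provide the relations
\eqref{int} for the entries equal to $t$.
\item[(b)] $t=1/N$. Then $Nt=1$ provides these relations. Also
$\La(t)\le\La_M$ entrywise, so $\nu_{Z,\La(t)}(F)\le\nu_Z(F)=1$.
\end{itemize}
In both cases $\La(t)$ is a weight and $\nu_{Z,\La(t)}(F)=1$. The
monomials of $F$ of $\La(t)$-degree one are mixed, and hence free of
$z_0$ and $\bar z_0$. Thus $\rho=\im z_0-F$ has the form \eqref{rho},
and $\La(t)$ is distinguished. Minimality of $\La_M$ forces $t=\mu_k$,
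so we are in case (a). As $F$ is real, we may conjugate the monomial
found there to get $\alpha_q>0$.
\end{proof}

\section{Equivalence of models}

We first determine all systems of multitype coordinates
(\cite[Theorem 4.1]{Ko2}).

\begin{theorem}\label{main}
Let $Z=(z,w)$ be multitype coordinates. A system $Z^*=(z^*,w^*)$
consists of multitype coordinates if and only if the change from $Z$ to
$Z^*$ is superhomogeneous and $w^*=cw+o(1)$ for some real $c\ne0$.
\end{theorem}

\begin{proof}
Write $\nu=\nu_Z$ and $\nu^*=\nu_{Z^*}$, and suppose that $Z^*$ are
multitype coordinates. It suffices to show that $\nu=\nu^*$. Then
$\nu(z_j^*)=\mu_j$ for all $j$, and Lemma \ref{norm}, applied to both
systems, gives the condition on $w^*$.

By Lemma \ref{norm} we may take both systems normalized, so that
$z_0=z_0^*$. Suppose that $1\le k\le n$ and $z_j=z_j^*$ for all $j<k$.
We will arrange $z_k=z_k^*$, keeping the earlier variables and both
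weighted orders. The systems then remain normalized, and after $n$ such
steps they coincide, which proves $\nu=\nu^*$.

Let $\pa_j=\pa/\pa z_j$ and $\pa_j^*=\pa/\pa z_j^*$. By the chain rule,
$$
\pa_j=\pa_j^*+\sum_{l\ge k}(\pa_jz_l^*)\,\pa_l^*\quad(j<k),
\qquad
\pa_j=\sum_{l\ge k}(\pa_jz_l^*)\,\pa_l^*\quad(j\ge k).
$$
Now $\pa_l^*$ lowers $\nu^*$ by at most $\mu_l$, and multiplication by
a function does not lower it. Hence $\pa_j$ and $\bar\pa_j$ lower
$\nu^*$ by at most $\max\{\mu_j,\mu_k\}$, which is the $j$-th entry of
$\La(\mu_k)$. The same bound is immediate for $\nu$.

Take $\alpha,\beta,q$ from Lemma \ref{mon} for the system $Z$, let
$\epsilon^q$ be the $q$-th unit multiindex, and put
$$
h=H\bigl(\pa^{\alpha-\epsilon^q}\bar\pa^{\beta}F\bigr).
$$
The derivative in this formula lowers each of the two orders by at most
$1-\mu_k$. Since $\nu(F)=\nu^*(F)=1$, we get from \eqref{H}
\begin{equation}\label{h}
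\nu(h)\ge\mu_k,\qquad \nu^*(h)\ge\mu_k.
\end{equation}

By the choice of the monomial, $\pa_qh(p)\ne0$. So $dh$ is independent
at $p$ of the differentials of the common variables
$z_0,\dots,z_{k-1}$, and therefore $\pa_l^*h(p)\ne0$ for some $l\ge k$.
Thus $\nu(h)\le\mu_q\le\mu_k$ and $\nu^*(h)\le\mu_l\le\mu_k$, and
\eqref{h} gives $\mu_q=\mu_l=\mu_k$. After permuting variables of equal
weight in each system, we may assume $q=l=k$. Replace both $z_k$ and
$z_k^*$ by $h$. This gives two coordinate systems, and by \eqref{h} and
Lemma \ref{same} their weighted orders are still $\nu$ and $\nu^*$.
The step is complete.

Conversely, suppose that the change is superhomogeneous and
$w^*=cw+o(1)$. Then $\nu=\nu^*$ by Lemma \ref{same}, so
\begin{equation}\label{phi}
z_j=\phi_j(z^*)+o(\mu_j)\qquad(1\le j\le n),
\end{equation}
where $\phi_j$ is a holomorphic $\La_M$-homogeneous polynomial of
degree $\mu_j$. It does not involve $w^*$, because $\mu_j<1$.
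Substituting, we find
\begin{equation}\label{PP}
c\,(v-P)=v^*-P^*+o(1),\qquad
P^*=c\,P\bigl(\phi(z^*),\overline{\phi(z^*)}\bigr).
\end{equation}
The monomials of $P^*$ are mixed and of degree one, and $P^*\ne0$ since
$\nu^*(P)=\nu(P)=1$. By \eqref{rho}, $Z^*$ are multitype coordinates,
with model $\{v^*=P^*\}$.
\end{proof}

\begin{remark}
The condition on $w^*$ is not displayed in \cite[Theorem 4.1]{Ko2},
whose ``if'' part has to be read modulo pluriharmonic terms. In that
reading it follows from Theorem \ref{main}. A superhomogeneous change
preserving the tangent hyperplane $\{v=0\}$ has $w^*=cw+Q(z)+o(1)$,
with $c\neq0$ real and $Q$ holomorphic and $\La_M$-homogeneous of
degree one. Then $(z^*,w^*-Q(z))$ are multitype coordinates, and $Q$
only adds the pluriharmonic term $\im Q(\phi(z^*))$ to $P^*$.
\end{remark}

The equivalence of models (\cite[Theorem 4.2]{Ko2}) follows by taking
leading terms.

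\begin{theorem}
Any two models of $M$ at $p$ are mapped onto each other by a
homogeneous transformation $(z,w)\mapsto(\psi(z),cw)$, where $c$ is
real and nonzero. This transformation is a polynomial automorphism of
$\mathbb C^{n+1}$.
\end{theorem}

\begin{proof}
Let $\{v=P\}$ and $\{v^*=P^*\}$ be the models in multitype coordinates
$Z$ and $Z^*$. By Theorem \ref{main} and its proof, \eqref{phi} and
\eqref{PP} hold. Symmetrically, $z_j^*=\psi_j(z)+o(\mu_j)$, with
$\psi_j$ homogeneous of degree $\mu_j$. Substituting each of these
expansions into the other shows that $\phi\circ\psi$ and
$\psi\circ\phi$ are the identity. By \eqref{PP},
$P^*(\psi(z),\overline{\psi(z)})=cP(z,\bar z)$, so
$(z,w)\mapsto(\psi(z),cw)$ maps the first model onto the second.
\end{proof}

\section{Weights occurring in the computation of the multitype}

The algorithm of \cite[\S5]{Ko2} relies on the analog of Theorem
\ref{main} for weights of which only an initial segment is known to be
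minimal. The same proof covers this case.

\begin{theorem}
Let $\La=(\mu_1,\dots,\mu_r,s,\dots,s)$ be a distinguished weight, with
$0\le r<n$ and $s>0$. Then Theorem \ref{main} holds for $\La$-adapted
coordinates, with orders and superhomogeneity taken with respect
to~$\La$.
\end{theorem}

\begin{proof}
Measure orders with $\La$ and take $N>1/s$. The proof of Lemma
\ref{mon} is unchanged for $k\le r$, so we can arrange $z_j=z_j^*$ for
all $j\le r$. The remaining $z_j^*$ vanish at $p$, and so have order at
least $s$, the smallest entry of $\La$. Lemma \ref{same} gives
$\nu=\nu^*$. The rest of the proof does not use minimality.
\end{proof}

\end{document}
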